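\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Every probability law is a limit of multiple Wiener--It\^o integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The limit laws of multiple Wiener--It\^o integrals of a fixed order form a small class. It excludes, for instance, the uniform, Beta, Pareto and log-normal laws. We show that no restriction remains when the order grows. For every large even $q$ we construct a multiple integral of order $q$ whose distance in probability to the constant $1$ is $O(q^{-1/10})$. It follows that the closure in probability of the union of the Wiener chaoses consists exactly of the even and the odd functionals. Every probability law is therefore a limit of multiple integrals, with a polynomial rate if it has a second moment, and in total variation if it has a density. As an application, spherical harmonics in high dimension can be positive on all but an arbitrarily small fraction of the sphere.
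\end{abstract}

{\bf 2020 AMS Classification Numbers:} 60F05, 60H05, 60H07, 58J50.

\section{Introduction}

Let $W$ be an isonormal Gaussian process and let $\cH_q$ be its $q$th Wiener chaos, that is, the space of multiple integrals of order $q$. A basic problem of the Malliavin--Stein theory is to decide which probability laws can be approached by elements of these spaces. Criteria for the normal law were found by Nualart and Peccati \cite{NuPe}, and for the Gamma law by Nourdin and Peccati \cite{NoPe1,NoPe2}. Kusuoka and Tudor \cite{KT1} extended the Stein bound to the invariant measures of one-dimensional diffusions, which cover most of the usual densities. In \cite{KT2} they asked which of these measures are limits of multiple integrals of a fixed order. When the squared diffusion coefficient is quadratic, and under some restrictions on its coefficients, they found only the normal and Gamma laws.

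For bounded order the problem is now solved. The quadratic case goes back to Sevastyanov \cite{Sev}. Herry, Malicet and Poly \cite{HMP} proved that the laws of Gaussian polynomials of bounded degree form a closed set. Assaad \cite{As} identified the limits from $\cH_q$ with the weighted homogeneous Hermite expansions of weight $q$, and showed that those with an exponential moment have degree at most two.

Our purpose is to solve the problem when the order is free. Write $\|X\|_0=\E[|X|\wedge1]$, a quantity which metrizes convergence in probability. Our main estimate (Theorem \ref{t1}) is that for every large even $q$ there exists $U_q\in\cH_q$ with
\begin{equation}\label{main}
\|U_q-1\|_0\le 15\,q^{-1/10}.
\end{equation}
Thus a multiple integral, although centered, can be almost equal to $1$ with probability close to one. From (\ref{main}) we deduce that the limits in probability of multiple integrals are exactly the even and the odd functionals of $W$ (Theorem \ref{t2}), and that every law on $\R$ is a limit law (Theorem \ref{t3}). The variances of the integrals are not assumed to be bounded. Section 4 shows that this cannot be avoided.

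The construction of $U_q$ rests on the following idea. Inside a ball of $\R^{n+1}$, the radial part of an element of $\cH_q$ with large angular degree is the Laplace transform of a positive kernel. This allows us to build $G\in\cH_q$ which, up to a remainder controlled in $L^2$, is a positive mixture of heat kernels on the sphere. When $n$ is large, part of the mass of this mixture is carried by very high and very rare peaks. We add many randomly rotated copies of $G$. Their number is too small for a peak to be met, but large enough for the rest to obey the law of large numbers. The sum then concentrates at a truncated mean, which is not zero.

Two ingredients have classical models. Concentration of centered sums at a truncated mean is the mechanism of Feller's unfavorable fair game \cite{Fe}. Approximating the constant $1$ in measure, and using the approximant as a multiplier, is familiar from the theory of Menshov representations; see Kozma and Olevskii \cite{KO}. The new point is that this can be done within a single eigenspace.

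The estimate (\ref{main}) also bears on the signs of Laplace eigenfunctions. Donnelly and Fefferman \cite{DF} proved that on a closed real-analytic manifold each sign of a nonconstant eigenfunction occupies at least a fixed fraction of the volume. Local sign asymmetry was studied by Nazarov, Polterovich and Sodin \cite{NPS}. Mart\'inez and Torres de Lizaur \cite{MT} showed that on tori the two fractions need not tend to $1/2$. We prove that for round spheres and flat tori the Donnelly--Fefferman fraction tends to zero with the dimension.

Section 2 collects the facts we need on Wiener chaos and spherical harmonics. Section 3 contains the construction and the three theorems. Section 4 discusses their limits of validity, and Section 5 gives examples.

\section{Preliminaries}

We assume that $W$ is indexed by an infinite-dimensional separable Hilbert space with orthonormal basis $(e_i)$, and we put $\xi_i=W(e_i)$. All random variables are functions of $\xi=(\xi_i)_{i\ge1}$. We call $Y$ \emph{even} if $Y(-\xi)=Y(\xi)$ almost surely, and \emph{odd} if $Y(-\xi)=-Y(\xi)$ almost surely.

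We use the following standard facts; see \cite{N}. A polynomial $F$ in finitely many $\xi_i$ belongs to $\cH_q$ if and only if $LF=-qF$, where $L=\Delta-x\cdot\nabla$. Elements of $\cH_q$ have the parity of $q$. If $F\in\cH_j$ and $F'\in\cH_k$ depend on disjoint sets of coordinates, then $FF'\in\cH_{j+k}$. If $J_k$ is the projection on $\cH_k$ and $D$ is the Malliavin derivative, then $\E\|DY\|^2=\sum_kk\|J_kY\|_2^2$. We write $\|Y\|_{1,2}^2=\E Y^2+\E\|DY\|^2$.

The Fortet--Mourier distance $d_{FM}$ is defined by the test functions with $\|f\|_\infty+\mathrm{Lip}(f)\le1$. It satisfies $d_{FM}(\cL(X),\cL(Y))\le2\|X-Y\|_0$.

Let $\sigma$ be the uniform probability on the sphere $S^n\subset\R^{n+1}$. The spherical harmonics of degree $\ell$ have Laplace eigenvalue $-\ell(\ell+n-1)$. They form a space of dimension $d_\ell$, with $\sum_\ell d_\ell x^\ell=(1+x)(1-x)^{-n}$. Let $Z_\ell$ be the zonal harmonic with pole $(1,0,\dots,0)$, normalized as the reproducing kernel, so that $\int Z_\ell^2d\sigma=d_\ell$; see \cite[Chapter IV]{SW}. For $a>0$ put
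\[
p_a=\sum_{\ell\ \mathrm{even}}e^{-a\ell(\ell+n-1)}Z_\ell .
\]
This is the even part of the heat kernel. In particular it is a probability density with respect to $\sigma$.

\begin{lemma}\label{sphere}
Let $n\ge2$ and $0<8na\le1$. Then
\[
\sum_{\ell\ge0}d_\ell\, e^{-a\ell(\ell+n-1)}\le2\Big(\frac{2e}{na}\Big)^{n/2}.
\]
Moreover the set $C_a=\{\theta\in S^n:1-\theta_1^2\le8na\}$ satisfies $\sigma(C_a)\le(8na)^{n/2}$ and $\int_{C_a}p_s\,d\sigma\ge3/4$ for $0<s\le a$.
\end{lemma}
{\bf Proof: }
Let $v=\sqrt{2na}\le1$. Since $a\ell^2\ge v\ell-n/2$, the sum is at most $2e^{n/2}(1-e^{-v})^{-n}\le2e^{n/2}(2/v)^n$. This is the first bound.

Under $\sigma$, the variable $1-\theta_1^2$ has the law $\mathrm{Beta}(n/2,1/2)$, which stochastically dominates $\mathrm{Beta}(n/2,1)$. This gives the bound on $\sigma(C_a)$. Under the heat kernel at time $s$, the mean of $\theta_1$ is $e^{-ns}$. Hence the mean of $1-\theta_1^2\le2(1-\theta_1)$ is at most $2na$. We conclude by Markov's inequality, as $C_a$ is symmetric. \qed

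\section{The general theory}

\subsection{Chaos elements inside a ball}

Until the end of the proof of Theorem \ref{t1}, $q$ is an even integer larger than a suitable absolute constant. We set
\begin{gather*}
\eps=q^{-1/10},\qquad \eta=\eps^3,\qquad T=10\log q,\qquad T_1=3000\,T,\qquad w=60000/\eta,\\
n=\lceil4wT_1/\eta\rceil,\qquad R=\sqrt{q/w},\qquad y_0=2wT_1 .
\end{gather*}
Then $R^2$ has order $\eps^{-7}$ and $w^2T_1^2$ has order $\eps^{-6}\log^2q$. Consequently
\begin{equation}\label{par}
\frac{4wT_1}{\eta}\le n\le\frac{w^2T}{4},\qquad w^2T_1^2=o(R^2),\qquad e^{-0.03T}=\eta .
\end{equation}
In particular $n$, $y_0$ and $wT_1y_0$ are all $o(R^2)$.

Write $x\in\R^{n+1}\setminus\{0\}$ as $x=r\theta$, with $\theta\in S^n$ and $r=Re^{-y/R^2}$. The ball $\{r<R\}$ corresponds to $y>0$. Put
\[
z=e^{-2y/R^2},\qquad \beta(y)=z-\frac{n-1}{R^2},\qquad \Psi(y)=\int_0^y\beta,\qquad \rho=ze^{\Psi}.
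\]
A change of variables shows that under the standard Gaussian measure $y$ and $\theta$ are independent, $\theta$ has law $\sigma$, and $y$ has density $c_0\rho(y)$ for a constant $c_0$. We have $\rho(0)=1$ and $(\log\rho)'=z-(n+1)/R^2$. This derivative is at most $1$ for $y\ge0$ and at least $0.9$ for $y\le2y_0$. Therefore
\begin{equation}\label{rho}
e^{0.9y}\le\rho(y)\le e^y\ \ \text{on }[0,2y_0],\qquad \int_{-\infty}^0\rho\le2,\qquad c_0\le\eps .
\end{equation}
Finally let
\[
\kappa_\ell=\frac{\ell(\ell+n-1)}{R^4},\qquad I=\{\ell\ \mathrm{even}:\ \ell\le q,\ \kappa_\ell>2w\}.
\]

\begin{prop}\label{p1}
There is a positive function $k$ on $(0,\infty)^2$ with the following property. For each $\ell\in I$ there is an element $f_\ell(y)Z_\ell(\theta)$ of the $q$th chaos of $\R^{n+1}$ such that
\begin{equation}\label{lap}
f_\ell(y)=\int_0^\infty e^{-\kappa_\ell t}k(y,t)\,dt,\qquad y>0.
\end{equation}
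Moreover:
\begin{itemize}
\item[\rm(a)] $\int_0^\infty e^{-2wt}k(y,t)\,dt\le u(y)$, where $\int_0^\infty u\rho\le2$ and $u^2\rho\le e^{-2y}$.
\item[\rm(b)] $\int_1^2\int_{5T}^{5T+1}k(y,t)\,dt\,\rho(y)\,dy\ge4e^{4wT}$.
\item[\rm(c)] If $0<y\le y_0$, $\ T/10-1\le y'-y\le T/10$ and $t\in[T,T_1]$, then
\[
k(y',t)\ge\chi(y)\,k(y,t),\qquad \chi(y):=\tfrac12e^{-0.053T-0.05y}.
\]
\end{itemize}
\end{prop}
{\bf Proof: }
Let $h=r^\ell Z_\ell(\theta)$, a harmonic polynomial, and let $s=r^2/2$. For a function $P$ of $s$ we have
\[
L(hP)=h\big(2sP''+(2\ell+n+1-2s)P'-\ell P\big).
\]
Take for $P$ the Laguerre polynomial of degree $(q-\ell)/2$ and parameter $\ell+(n-1)/2$. Then $L(hP)=-q\,hP$. Write $hP=f(y)Z_\ell(\theta)$. Since $r\partial_r=-R^2\partial_y$, the eigenvalue equation reads
\[
f''+\beta f'+(wz-\kappa_\ell)f=0 .
\]
Hence $\psi=e^{\Psi/2}f$ solves
\[
\psi''=(\kappa_\ell+V)\psi,\qquad V=\frac{\beta^2}4-\Big(w+\frac1{R^2}\Big)z .
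\]
The function $\psi$ is bounded on $[0,\infty)$, because $f$ is bounded there and $\Psi\le R^2/2$. Put $\omega=-V(0)$, so that $w-1/4\le\omega\le w$. As a function of $z\in(0,1]$, $V$ has its derivative in $[-2w,0]$. Thus
\begin{equation}\label{V}
0\le V(y)+\omega\le4wy/R^2,\qquad y\ge0 .
\end{equation}

Let $X$ be the Brownian motion with generator $\partial_y^2$ started at $y>0$, and let $\tau$ be its hitting time of $0$. We have $\kappa_\ell+V>0$, so It\^o's formula and optional stopping give
\[
\psi(y)=\psi(0)\,\E\exp\Big(-\int_0^\tau(\kappa_\ell+V(X_s))\,ds\Big).
\]
In particular $f(0)=\psi(0)\ne0$, and we set $f_\ell=f/f(0)$. The density of $\tau$ is $h_y(t)=y(4\pi t^3)^{-1/2}e^{-y^2/(4t)}$. Conditioning on $\tau$, we obtain (\ref{lap}) with
\begin{gather*}
k(y,t)=e^{-\Psi(y)/2}\,h_y(t)\,e^{\omega t}\,\Phi(y,t),\\
\Phi(y,t)=\E\Big[\exp\Big(-\int_0^t(V(X_s)+\omega)\,ds\Big)\,\Big|\,\tau=t\Big].
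\end{gather*}
Given $\tau=t$, the process $X$ is a three-dimensional Bessel bridge, that is, the norm of a Brownian bridge in $\R^3$ from $(y,0,0)$ to the origin \cite[Chapters VII and XI]{RY}. So $\E[X_s\mid\tau=t]\le y+2\sqrt t$. By (\ref{V}) and Jensen's inequality,
\[
\exp\big(-4wt(y+2\sqrt t)/R^2\big)\le\Phi(y,t)\le1 .
\]
By (\ref{par}), it follows that $\Phi\ge1/2$ for $y\le2y_0$ and $t\le T_1$.

For (a), note that $2w-\omega\ge1$ and $\int_0^\infty e^{-t}h_y(t)\,dt=e^{-y}$. We may therefore take $u=e^{-\Psi/2-y}$. Since $\Psi(y)\le y$ and $z\le1$ for $y\geq 0$, we have $u\rho\le e^{-y/2}$ and $u^2\rho\le e^{-2y}$.

On the rectangle in (b) we have $k\rho\ge cT^{-3/2}e^{5T(w-1/4)}$ with an absolute constant $c>0$. This exceeds $4e^{4wT}$ for large $q$.

For (c), we use $\beta\le1$, $y\le y'\le2y_0$ and $t\ge T$ to get
\[
\frac{k(y',t)}{k(y,t)}\ge\frac12\exp\Big(-\frac{y'-y}2-\frac{y'^2-y^2}{4T}\Big)
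\ge\frac12\exp\Big(-\frac T{20}-\frac y{20}-\frac T{400}\Big)\ge\chi(y).
\]
\qed

\subsection{A chaos element with rare peaks}

Consider the following element of the $q$th chaos of $\R^{n+1}$:
\[
G(y,\theta)=\sum_{\ell\in I}e^{-T\kappa_\ell}f_\ell(y)Z_\ell(\theta).
\]
Since $0\notin I$, we have
\begin{equation}\label{mean0}
\int G(y,\theta)\,\sigma(d\theta)=0\qquad\text{for every }y .
\end{equation}
We study $G$ on $(0,\infty)\times S^n$, equipped with the measure $\pi=\rho(y)\,dy\,\sigma(d\theta)$. On this space we compare $G$ with the nonnegative functions
\[
G_0=\int_0^Tk(y,t)\,p_{(T+t)/R^4}(\theta)\,dt,\qquad
G_1=\int_T^{T_1}k(y,t)\,p_{(T+t)/R^4}(\theta)\,dt .
\]
By Proposition \ref{p1}(a),
\begin{equation}\label{mass}
\int G_0\,d\sigma\le e^{2wT}u(y),\qquad \int G_1\,d\sigma\le e^{2wT_1}u(y).
\end{equation}
For $s>0$ let $\varphi(s)=\int G_11_{\{G_1\ge s\}}\,d\pi$ be the mass of $G_1$ above height $s$. By (\ref{mass}), $\varphi\le2e^{2wT_1}$. Put
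\[
E=G-G_0-G_1,\qquad \Lambda=\Big(\frac{R^4}{56\,nT}\Big)^{n/2}.
\]
By (\ref{par}), $\Lambda\ge e^n$.

\begin{prop}\label{p2}
We have $\|E\|^2_{L^2(\pi)}\le\Lambda e^{-2wT_1/\eta}$ and $\varphi(\Lambda)\ge e^{4wT}$.
\end{prop}
{\bf Proof: }
Write $E=\sum_{\ell\ \mathrm{even}}a_\ell(y)Z_\ell$. By (\ref{lap}),
\[
a_\ell=\int_{T_1}^\infty e^{-\kappa_\ell(T+t)}k\,dt\ \ \text{if }\ell\in I,\qquad
a_\ell=-\int_0^{T_1}e^{-\kappa_\ell(T+t)}k\,dt\ \ \text{if }\ell\notin I .
\]
We apply Proposition \ref{p1}(a) in three cases.
\begin{itemize}
\item If $\kappa_\ell\le2w$, then $|a_\ell|\le e^{2wT_1}u\le e^{4wT_1}e^{-T_1\kappa_\ell}u$.
\item If $\ell\in I$, then $|a_\ell|\le e^{-(\kappa_\ell-2w)T_1}u\le e^{4wT_1}e^{-T_1\kappa_\ell}u$.
\item If $\ell>q$, then $\kappa_\ell>q^2/R^4=w^2$, and $|a_\ell|\le e^{-T\kappa_\ell}u\le e^{-Tw^2/2}e^{-T\kappa_\ell/2}u$.
\end{itemize}
Let $\Theta(t)=\sum_\ell d_\ell e^{-t\kappa_\ell}$. Since $\int_0^\infty u^2\rho\le1$, orthogonality gives
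\[
\|E\|_{L^2(\pi)}^2\le e^{8wT_1}\Theta(2T_1)+e^{-Tw^2}\Theta(T).
\]
For $t\le2T_1$, Lemma \ref{sphere} with $a=t/R^4$ yields
\[
\Theta(t)\le2\Lambda(112\,e\,T/t)^{n/2}\le2\Lambda(e^6T/t)^{n/2}.
\]
Thus $\Theta(2T_1)\le2\Lambda e^{-n}$ and $\Theta(T)\le2\Lambda e^{3n}$. By (\ref{par}), $Tw^2\ge4n$ and $n\ge4wT_1/\eta$. Hence
\[
\|E\|_{L^2(\pi)}^2\le4\Lambda e^{8wT_1-n}\le\Lambda e^{-2wT_1/\eta}.
\]

For the second bound, let $a=7T/R^4$ and $B=[1,2]\times C_a$. Lemma \ref{sphere} and (\ref{rho}) give $\pi(B)\le e^2/\Lambda$. Keeping only $t\in[5T,5T+1]$ in the definition of $G_1$, Lemma \ref{sphere} and Proposition \ref{p1}(b) give $\int_BG_1\,d\pi\ge3e^{4wT}$. Therefore
\[
\varphi(\Lambda)\ge3e^{4wT}-\Lambda\pi(B)\ge e^{4wT}.
\]
\qed

We now choose the height at which the peaks are cut. The function $\varphi$ is bounded, nonincreasing and left-continuous. So $s\mapsto s^\eta\varphi(s)$ attains its maximum on $(0,\Lambda]$ at some point $\lambda$. Define
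\[
m_*=\varphi(\lambda),\qquad A=\{G_1\ge\lambda\},\qquad g=E+G_11_{A^c},\qquad \bar g(y)=\int g(y,\theta)\,\sigma(d\theta),
\]
and $m_0=\int G_0\,d\pi$. For $y>0$ we have the decomposition
\begin{equation}\label{dec}
G=G_11_A+G_0+g .
\end{equation}
The next result says that $A$ is rare, that $G_0$ is small in $L^1$, and that $g$ has a nonzero mean and small fluctuations.

\begin{prop}\label{p3}
We have $0<m_*\le\lambda$, $\ \pi(A)\le m_*/\lambda$ and $m_0\le\eta m_*$. Moreover
\[
\int g\,d\pi=-m_*-m_0,\qquad \int g^2d\pi\le6\eta\lambda m_*,\qquad \int_0^\infty\bar g^2\rho\le16\eta m_*^2 .
\]
\end{prop}
{\bf Proof: }
The bound on $\pi(A)$ is Markov's inequality. By Proposition \ref{p2},
\[
e^{4wT}\le\varphi(\Lambda)\le m_*\le2e^{2wT_1}.
\]
In particular $\eta m_*\ge1$. By (\ref{mass}), $m_0\le2e^{2wT}\le\eta m_*$. The choice of $\lambda$ gives
\begin{equation}\label{max}
\varphi(s)\le(\lambda/s)^\eta m_*\quad(0<s\le\lambda),\qquad
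\lambda\ge\Lambda\Big(\frac{\varphi(\Lambda)}{m_*}\Big)^{1/\eta}\ge\Lambda e^{-2wT_1/\eta}.
\end{equation}
Since $\Lambda\ge e^n\ge e^{4wT_1/\eta}$, we get $\lambda\ge e^{2wT_1/\eta}\ge m_*$.

By (\ref{max}) and Proposition \ref{p2}, $\int E^2d\pi\le\lambda\le\eta\lambda m_*$. By (\ref{max}) again,
\[
\int_{A^c}G_1^2\,d\pi=\int_0^\lambda(\varphi(s)-m_*)\,ds\le\frac{\eta}{1-\eta}\,\lambda m_*\le2\eta\lambda m_* .
\]
These two estimates give the bound on $\int g^2d\pi$.

Put $m(y)=\int G_11_A\,d\sigma$, so that $\int_0^\infty m\rho=m_*$. By (\ref{mean0}) and (\ref{dec}),
\begin{equation}\label{gbar}
\bar g=-m-\int G_0\,d\sigma .
\end{equation}
This gives the value of $\int g\,d\pi$.

It remains to estimate $m$. Fix $y\in(0,y_0]$, and write $\chi=\chi(y)$ and $K=[y+T/10-1,\,y+T/10]$. Proposition \ref{p1}(c) gives $G_1(y',\theta)\ge\chi G_1(y,\theta)$ for all $y'\in K$ and all $\theta$. Therefore, using (\ref{max}),
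\[
\chi\,m(y)\int_K\rho\ \le\ \varphi(\chi\lambda)\ \le\ \chi^{-\eta}m_* .
\]
We may assume $\eta\le0.1$. By (\ref{rho}) and (\ref{par}),
\[
m(y)\le\chi^{-1.1}e^{-0.9(y+0.1T-1)}m_*\le6e^{-0.03T}m_*=6\eta m_* .
\]
For $y>y_0$ we use (\ref{mass}) instead. Altogether
\[
\int_0^\infty m^2\rho\le6\eta m_*^2+e^{4wT_1}\int_{y_0}^\infty e^{-2y}dy\le7\eta m_*^2 .
\]
By (\ref{mass}), the last term of (\ref{gbar}) has squared $L^2(\rho)$ norm at most $e^{4wT}\le\eta m_*^2$. The bound on $\bar g$ follows. \qed

\subsection{Approximation by multiple integrals}

We can now prove the main estimate.

\begin{theorem}\label{t1}
There is $q_0$ such that for every even $q\ge q_0$ there exists $U_q\in\cH_q$, depending on finitely many coordinates, with $\|U_q-1\|_0\le15\,q^{-1/10}$.
\end{theorem}
{\bf Proof: }
Let $M=\lceil\eps/c_0\rceil$ and $N=\lceil\lambda/m_*\rceil$. By (\ref{rho}) and Proposition \ref{p3},
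\[
\eps\le Mc_0\le2\eps,\qquad \lambda/m_*\le N\le2\lambda/m_* .
\]
Let $x^1,\dots,x^M$ be disjoint blocks of $n+1$ coordinates of $\xi$. On an auxiliary probability space, let $O_{ij}$, $i\le N$, $j\le M$, be independent Haar distributed orthogonal matrices of size $n+1$. Put
\[
U=-\frac1\nu\sum_{j=1}^M\sum_{i=1}^NG(O_{ij}x^j),\qquad \nu=MNc_0m_* .
\]
The operator $L$ commutes with rotations, so $U\in\cH_q$ for every value of the matrices. By Fubini's theorem it suffices to bound $\E[|U-1|\wedge1]$, where the expectation is also taken over the matrices.

Let $(y_j,\theta_{ij})$ be the coordinates of $O_{ij}x^j$. All the variables $y_j$ and $\theta_{ij}$ are independent. The $y_j$ have density $c_0\rho$ and the $\theta_{ij}$ have law $\sigma$. Let $\Omega'$ be the event that some $y_j\le0$ or some $(y_j,\theta_{ij})\in A$. Then
\[
P(\Omega')\le2Mc_0+MNc_0\,\pi(A)\le8\eps .
\]
Extend $g$ and $G_0$ by zero to $y\le0$, and define
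\[
S=\frac1\nu\sum_{i,j}g(y_j,\theta_{ij}),\qquad S_0=\frac1\nu\sum_{i,j}G_0(y_j,\theta_{ij}).
\]
By (\ref{dec}), $U=-S-S_0$ outside $\Omega'$. Proposition \ref{p3} gives
\[
\E|S_0|=m_0/m_*\le\eta,\qquad |\E S+1|=m_0/m_*\le\eta .
\]
The $M$ blocks are independent, and within a block the $N$ terms are independent given $y_j$. Hence
\[
\mathrm{Var}\,S\le\frac{Mc_0}{\nu^2}\Big(N\int g^2d\pi+N^2\int_0^\infty\bar g^2\rho\Big)
\le\frac{6\eta+16\eta}{Mc_0}\le22\eps^2 .
\]
Thus $\E[|U-1|\wedge1]\le8\eps+2\eta+\sqrt{22}\,\eps\le15\eps$. \qed

Multiplication by $U_q$ raises the order of a multiple integral by $q$ and hardly changes its value. This leads to the description of all limits in probability. Put $\mathrm{dist}(Y,\cH_q)=\inf_{F\in\cH_q}\|Y-F\|_0$.

\begin{theorem}\label{t2}
Let $Y$ be an even (respectively odd) random variable. Then $\mathrm{dist}(Y,\cH_q)\to0$ as $q\to\infty$ along the even (respectively odd) integers. If moreover $Y\in\mathbb{D}^{1,2}$, then along these integers
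\[
\mathrm{dist}(Y,\cH_q)\le C(1+\|Y\|_{1,2})\,q^{-1/30},
\]
with an absolute constant $C$. The closure in probability of $\bigcup_q\cH_q$ is the set of random variables which are even or odd.
\end{theorem}
{\bf Proof: }
Let $Y\in L^2$ have the parity of $q$, where $q\ge2q_0$, and let $K\le q/2$ be a nonnegative integer. We claim that
\begin{equation}\label{dist}
\mathrm{dist}(Y,\cH_q)\le\Big\|\sum_{k>K}J_kY\Big\|_2+17(K+1)(1+\|Y\|_2)\,q^{-1/10}.
\end{equation}
Conditioning on $\xi_1,\dots,\xi_d$ preserves parity, commutes with $J_k$ and converges to the identity in $L^2$. So we may assume that $Y$ depends on finitely many coordinates. Realize the variables of Theorem \ref{t1} on other coordinates, and set
\[
F=\sum_{k\le K,\ q-k\ \mathrm{even}}(J_kY)\,U_{q-k}\in\cH_q .
\]
The omitted projections $J_kY$, $k\le K$, vanish by parity. For $a,b\ge0$ we have $(ab)\wedge1\le(1+a)(b\wedge1)$. Hence, by independence,
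\[
\|(J_kY)(U_{q-k}-1)\|_0\le(1+\|Y\|_2)\cdot15(q/2)^{-1/10}.
\]
Summing over $k$ proves (\ref{dist}).

Letting $q\to\infty$ and then $K\to\infty$ gives the first assertion for $Y\in L^2$. The general case follows by truncating $Y$ symmetrically, which preserves parity. If $Y\in\mathbb D^{1,2}$, the first term in (\ref{dist}) is at most $\|Y\|_{1,2}/\sqrt{K+1}$, and we take $K=\lfloor q^{1/15}\rfloor$. Small values of $q$ are covered by the constant, since $\mathrm{dist}\le1$.

Finally, a sequence in $\bigcup_q\cH_q$ has a subsequence of constant parity, and parity is preserved by limits in probability. \qed

\begin{theorem}\label{t3}
Let $\mu$ be a probability measure on $\R$.
\begin{itemize}
\item[\rm(i)] There exist $F_q\in\cH_q$, $q$ even, which converge in law to $\mu$ as $q\to\infty$. The same is true along the odd integers if and only if $\mu$ is symmetric.
\item[\rm(ii)] If $\int x^2d\mu\le1$, the $F_q$, $q$ even, can be chosen with $d_{FM}(\cL(F_q),\mu)\le Cq^{-1/70}$, where $C$ is an absolute constant.
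\item[\rm(iii)] If $\mu$ has a density, the $F_q$, $q$ even, can be chosen to converge to $\mu$ in total variation.
\end{itemize}
\end{theorem}
{\bf Proof: }
By the quantile transform there is a nondecreasing function $\phi$ such that $Y=\phi(|\xi_1|)$ has law $\mu$. This variable is even. If $\mu$ is symmetric, the quantile transform of $\xi_1$ itself is odd and has law $\mu$. Elements of odd chaoses have symmetric laws. So (i) follows from Theorem \ref{t2}.

For (ii), let $Y_b$ be $Y$ truncated at the levels $\pm b$. Then $\|Y-Y_b\|_0\le b^{-2}$ and $\|Y_b\|_2\le1$. Let $\xi'$ be a standard normal variable, jointly Gaussian with $\xi_1$ with correlation $e^{-t}$. The variables $\xi_1+\xi'$ and $\xi_1-\xi'$ are independent, and $(\xi_1+\xi')/2$ has a density bounded by $1$. Hence any given point lies between $\xi_1$ and $\xi'$ with probability at most $\E|\xi_1-\xi'|\le\sqrt{2t}$. Since $\phi$ is monotone, integration over the levels in $[-b,b]$ gives
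\[
2\sum_k(1-e^{-kt})\|J_kY_b\|_2^2=\E\big(Y_b(\xi_1)-Y_b(\xi')\big)^2\le8b^2\sqrt{2t}.
\]
Taking $t=1/K$, we see that the first term of (\ref{dist}) for $Y_b$ is at most $CbK^{-1/4}$. Thus
\[
\mathrm{dist}(Y,\cH_q)\le C\big(b^{-2}+bK^{-1/4}+Kq^{-1/10}\big).
\]
The choice $b=q^{1/140}$, $K=\lceil b^{12}\rceil$ proves (ii).

For (iii), take $F'_q\in\cH_q$ converging in probability to $Y$ and not depending on $\xi_2$. Realize $U_{q-2}$ on coordinates other than $\xi_2$, and put $\zeta=\xi_2^2-1$. For $\delta>0$ we have $F'_q+\delta\zeta U_{q-2}\in\cH_q$. The variable $\zeta$ has a density, and translations and dilations act continuously on $L^1(\R)$. Conditioning on all coordinates except $\xi_2$, we obtain
\[
d_{TV}\big(\cL(F'_q+\delta\zeta U_{q-2}),\cL(Y+\delta\zeta)\big)\longrightarrow0\qquad(q\to\infty).
\]
Since $Y$ has a density and is independent of $\zeta$, we also have $d_{TV}(\cL(Y+\delta\zeta),\mu)\to0$ as $\delta\to0$. It remains to let $\delta$ tend to zero slowly with $q$. \qed

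\begin{remark}\rm
Every law on $\R^d$ or $\R^{\mathbb N}$ is the law of a measurable function of $|\xi_1|$. Applying Theorem \ref{t2} to each coordinate, we see that it is a limit of vectors of multiple integrals of a common even order.
\end{remark}

\section{Significance of the result}

We check here that both the order and the moments must be allowed to grow.

Let $F\in\cH_q$ be nonzero, with $q\ge1$. Hypercontractivity gives $\|F\|_4\le3^{q/2}\|F\|_2$, and then H\"older's inequality gives $\|F\|_2\le3^q\|F\|_1$. Since $\E F^-=\|F\|_1/2$, the Cauchy--Schwarz inequality yields $P(F<0)\ge9^{-q}/4$. Together with Theorem \ref{t1}, this shows that for large even $q$
\[
\tfrac14\,9^{-q}\ \le\ \inf_{F\in\cH_q\setminus\{0\}}P(F<0)\ \le\ 15\,q^{-1/10}.
\]
So the order must tend to infinity in Theorem \ref{t1}, and no lower bound on $P(F<0)$ is uniform in the order. We have not determined the true rate.

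Next, a uniformly integrable sequence of multiple integrals has a centered limit. Hence the theorems fail in $L^p$ for every $p\ge1$. Centering the target does not remove the obstruction. Indeed every multiple integral satisfies $\E F^4\ge3(\E F^2)^2$ (see \cite{NuPe}), so no sequence bounded in $L^p$ with $p>4$ converges to a centered uniform law.

This also explains why the present limit theorems are not detected by the Stein bound of \cite{KT1}. That bound involves $\langle DF,D(-L)^{-1}F\rangle$, whose mean is $\E F^2$, and $\E F_q^2\to\infty$ whenever the limit is not centered. For a fixed order, bounded variance is a consequence of convergence in law. For growing order it is an additional hypothesis, and it changes the answer. We do not describe the limit laws under this hypothesis, and we do not know whether Theorem \ref{t2} holds in $L^p$ for some $p\in(0,1)$.

\section{Examples}

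\subsection{Invariant measures of diffusions}

All the invariant measures considered in \cite{KT1} have a density. By Theorem \ref{t3}(iii), each of them is a limit in total variation of multiple integrals. This includes the uniform and Beta laws, which are excluded at every fixed order by \cite{KT2}.

The variables used in \cite{KT1} to represent the uniform, Beta and Pareto laws are
\[
e^{-(\xi_1^2+\xi_2^2)/2},\qquad e^{-(\xi_1^2+\xi_2^2)},\qquad e^{(\xi_1^2+\xi_2^2)/4}-1 .
\]
They are even, so they are themselves limits in probability of multiple integrals. The log-normal variable $e^{\xi_1}$ is neither even nor odd. It is not such a limit, although its law is a limit law.

\subsection{Eigenfunctions of spheres and tori}

The value distribution of a function on a compact manifold is its law under the normalized volume.

\begin{corollary}
Let $\mu$ be a probability measure on $\R$ and $\delta>0$. There is an even $q\ge2$ such that, for all large $d$, there exist a spherical harmonic of degree $q$ on $S^{d-1}$ and a Laplace eigenfunction with eigenvalue $-q$ on $(\R/2\pi\mathbb Z)^d$ whose value distributions are within $\delta$ of $\mu$ for $d_{FM}$.
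\end{corollary}
{\bf Proof: }
By Theorem \ref{t3} there are an even $q$ and a polynomial
\[
F=\sum_{|\alpha|=q}c_\alpha\prod_{i=1}^sH_{\alpha_i}(\xi_i)\in\cH_q
\]
with $d_{FM}(\cL(F),\mu)<\delta$. Here $H_k$ is the monic Hermite polynomial. Take $s$ disjoint blocks of $m=\lfloor d/s\rfloor$ variables among $x_1,\dots,x_d$. Replace $H_k(\xi_i)$ by $k!\,m^{-k/2}$ times the $k$th elementary symmetric polynomial of the $i$th block. We obtain a multilinear homogeneous polynomial $Q_d$ of degree $q$.

If the $x_j$ are i.i.d., centered and of variance one, then $Q_d(x)\to F$ in law. This is classical \cite{DM}. It follows from Newton's identities, because the normalized power sums of a block converge to a standard normal variable in degree one, to $1$ in degree two, and to $0$ in higher degrees.

Being multilinear, $Q_d$ is harmonic. For a standard Gaussian vector $x$, the point $x/|x|$ is uniform on the sphere and
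\[
d^{q/2}Q_d(x/|x|)=(\sqrt d/|x|)^q\,Q_d(x)\longrightarrow F\quad\text{in law}.
\]
On the torus we take $x_j=\sqrt2\cos\theta_j$. Then each monomial of $Q_d$ is an eigenfunction with eigenvalue $-q$. \qed

When $\mu$ is the point mass at $1$, these eigenfunctions are positive outside a set of relative volume at most $2\delta$. Hence the best constant in the quasi-symmetry theorem of \cite{DF}, for round spheres and for standard flat tori, tends to zero with the dimension.

\subsection{Lacunary chaos series}

Our last example is an analogue of Menshov's representation theorem in which the spectrum can be arbitrarily sparse.

\begin{corollary}
Let $\mathcal Q\subset\mathbb N$ contain infinitely many even and infinitely many odd integers. Every random variable $Y$ is the almost sure sum of a series $\sum_{j\ge1}F_j$, where $F_j\in\cH_{q_j}$ and $q_1<q_2<\cdots$ belong to $\mathcal Q$. There is also such a series with sum $0$ and $F_1\ne0$.
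\end{corollary}
{\bf Proof: }
We construct the terms two at a time. At step $j$, split the current remainder into its even and odd parts. By Theorem \ref{t2}, each part is within $2^{-j}$, for $\|\cdot\|_0$, of a multiple integral whose order belongs to $\mathcal Q$ and exceeds all orders used before. The remainders, including those after an odd number of terms, then have summable $\|\cdot\|_0$. So they tend to zero almost surely. For the last assertion, choose any nonzero $F_1\in\cH_{q_1}$ and represent $-F_1$ with higher orders. \qed

\end{document}
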